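# Short proofs of the basic theorems on hyperholomorphic bundles

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This note concerns the three statements that make up the main result of Verbitsky's paper [V]. Let $B$ be a stable bundle over a compact hyperkähler manifold, with $SU(2)$-invariant $c_1$ and $c_2$. Then $B$ is hyperholomorphic (Theorem 1.1). Its deformation space is locally the cone of classes with zero Yoneda square (Theorem 1.2). That space is a singular hyperkähler variety (Theorem 1.3). We prove all three in full, quoting only general Kähler geometry.

The principal simplification is in Theorem 1.2. In [V] the integrability equation is solved order by order, with a $\partial\partial^j$-lemma removing the obstruction at each step. The simplest later proof I know is due to Meazzini and Onorati ([MO], Corollary 4.10). It passes from the $\partial\partial^j$-lemma to formality as in [DGMS], and from formality to the theorem by the homotopy invariance of deformation spaces (see [GM]). Formality can also be reached through the twistor space ([Z], [Be]).

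We use none of these steps. Instead we compute the Kuranishi map, in a few lines, and find that it equals the Yoneda square with no change of coordinates (Section 5). This also describes the non-reduced deformation space. The Yoneda square can be non-zero, by an example of Bottini [Bo].

The computation needs two of Verbitsky's quaternionic Kähler identities, which are reproved in Section 4. Keeping a deformation in the kernel of a second differential is an old device ([Ti], [To], and Section 7 of [V]), and Nadel [N] treated flat unitary bundles by an explicit Kuranishi family. The saving comes from applying the device to Kuranishi's fixed point equation *before* imposing integrability, when there are no obstructions to remove.

For Theorem 1.3, [V] compares the Laplacians and the Ext-algebras of the different complex structures. We replace this comparison by one remark, which I have not seen used for this purpose. The transition maps between Kuranishi charts for different complex structures have orthogonal projections as their differentials, and two orthogonal projections can undo each other only by doing nothing (Section 7). The charts are the standard ones ([Ko], [Mi], [LT]), and the symplectic form is that of Mukai and Kobayashi ([Mu], [Ko2]).

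For Theorem 1.1 I claim brevity but no new idea. As in [V], [V2] and [MW], the proof combines Chern–Weil theory with the Hodge–Riemann relations. Here they are condensed into a single formula for $\|\Theta-L\Theta\|^2$.

**Contents.**

1. Hyperholomorphic bundles and their deformation spaces.
2. Kähler manifolds: the quoted results.
3. Proof of Theorem 1.1, the Chern class criterion.
4. A second differential on the Dolbeault complex.
5. The Kuranishi map is the Yoneda square (Theorem 1.2).
6. Kuranishi charts and Yang–Mills connections.
7. The hyperkähler structure on the deformation space (Theorem 1.3).
8. Two complements.

## 1. Hyperholomorphic bundles and their deformation spaces.

Let $M$ be a compact connected hyperkähler manifold of (even) complex dimension $N$, with complex structures $I$, $J$, $K=IJ$. We identify vectors and 1-forms by the metric. The group $SU(2)$ of unit quaternions then acts on differential forms by parallel isometric algebra automorphisms, trivially in top degree.

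A quaternion $L$ with $L^2=-1$ is an **induced complex structure**, with Kähler form $\omega_L=\langle L\cdot,\cdot\rangle$. All such $L$ are conjugate, so any of them can play the role of $I$. For real 1-forms $\xi,\eta$ and a unit quaternion $q$,

$$
\xi^{0,1}_L=\tfrac12(\xi-iL\xi),\qquad
\langle \xi\wedge\eta,\omega_L\rangle=\langle L\xi,\eta\rangle,\qquad
q\,\omega_L=\omega_{qLq^{-1}}. \tag{1.1}
$$

On 2-forms, $L$ acts by $+1$ on type $(1,1)$ and by $-1$ on types $(2,0)$ and $(0,2)$. The form $\Omega=\omega_J+i\omega_K$ has type $(2,0)$ for $I$.

A cohomology class is **invariant** if it contains a closed $SU(2)$-invariant form. Equivalently, its harmonic representative is invariant.

Throughout, $V$ is a smooth Hermitian bundle and connections are unitary. The bundle $\mathfrak u(V)$ has the scalar product $-\operatorname{tr}(AA')$.

**Definition 1.1.** A connection with curvature $\Theta$ is **Yang–Mills** for $L$ if $\Theta$ has type $(1,1)$ for $L$ and is pointwise orthogonal to $\omega_L$. (We need only the Einstein constant zero.) It is **hyperholomorphic** if $L\Theta=\Theta$ for every induced $L$. A stable bundle on $(M,I)$ is hyperholomorphic if its holomorphic structure comes from such a connection.

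**Lemma 1.1.**

a) The curvature of a connection which is Yang–Mills for $I$ is orthogonal to every $\omega_L$.

b) A hyperholomorphic connection is Yang–Mills for every $L$, and its Chern classes are invariant.

**Proof.** A form of type $(1,1)$ for $I$ is orthogonal to $\Omega$ and $\bar\Omega$, hence to $\omega_J$ and $\omega_K$. This gives a). Applied to all induced structures, it gives the first part of b). Finally, the induced structures generate $SU(2)$, so the Chern forms in b) are invariant. ∎

**Theorem 1.1** ([V], Theorem 2.5). *Let $c_1(V)$ and $c_2(V)$ be invariant, and let $I$ be any induced complex structure. Then $V$ has degree zero on $(M,I)$, and every connection on $V$ which is Yang–Mills for $I$ is hyperholomorphic. In particular, a stable bundle on $(M,I)$ with invariant $c_1$ and $c_2$ is hyperholomorphic.*

For a stable bundle $B$, let $Spl(B)$ be the connected component of $[B]$ in the reduced coarse moduli space of stable bundles. The Yoneda square of $\rho\in Ext^1(B,B)=H^{0,1}(End\,B)$ is $\iota(\rho,\rho)=2[\rho\wedge\rho]\in Ext^2(B,B)$.

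**Theorem 1.2** ([V], Theorem 6.2). *Let $B$ be stable and hyperholomorphic. The germ of $Spl(B)$ at $[B]$ is isomorphic to the germ at $0$ of the cone*

$$
\{\rho\in Ext^1(B,B)\mid \iota(\rho,\rho)=0\}.
$$

*The same holds for the non-reduced moduli space, if the cone is given the structure defined by these equations.*

**Definition 1.2** ([V], Definition 6.5). A real analytic variety $S$ is **singular hyperkähler** if it carries the following data.

(i) An action of $\mathbb H$ on its real Zariski tangent spaces $T_xS$.

(ii) For each quaternion $L$ with $L^2=-1$, a structure of complex variety on $S$ which induces the operator $L$ on every $T_xS$.

(iii) A Euclidean metric $g$ on each $T_xS$ which is Hermitian for all these $L$.

(iv) For each quaternionic triple $I,J,K$, an $I$-holomorphic bilinear form on the tangent sheaf whose value at each point is $g(J\cdot,\cdot)+i\,g(K\cdot,\cdot)$.

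Here the real analytic functions on a reduced complex space are the local restrictions of real analytic functions on an ambient manifold.

**Theorem 1.3** ([V], Theorem 6.3). *If $B$ is stable and hyperholomorphic, then $Spl(B)$ is singular hyperkähler.*

These theorems are proved in Sections 3, 5 and 7.

## 2. Kähler manifolds: the quoted results.

We freely use Chern–Weil theory, the Kodaira identities, linear elliptic theory, elliptic regularity, and the analytic implicit function theorem. We also quote three results. They hold on any compact connected Kähler manifold $(M,L,\omega)$ of dimension $N\geq2$.

**Proposition 2.1** (Weil's formula in degree two; [H], Proposition 1.2.31). *If a real 2-form $x$ is pointwise orthogonal to $\omega$, then*

$$
x\wedge\frac{\omega^{N-2}}{(N-2)!}=-*Lx .
$$

**Theorem 2.1** (Kobayashi–Hitchin correspondence; [UY], [LT]). *Let $V$ have degree zero. Taking the $(0,1)$-part gives a bijection from unitary gauge classes of irreducible Yang–Mills connections on $V$ to isomorphism classes of stable holomorphic structures on $V$.*

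Let $B=(V,\bar\partial)$ be holomorphic, and let $A^q$ be the space of $End\,B$-valued $(0,q)$-forms. Write $\Delta$ for the $\bar\partial$-Laplacian, $H$ for the harmonic projection, $G$ for the Green operator, and $\mathcal H\subset A^1$ for the space of harmonic forms.

Fix a Sobolev norm $L^2_k$ with $k>N+2$. For small $\rho\in\mathcal H$, the implicit function theorem gives a unique small solution $\alpha=\alpha(\rho)$ of

$$
\alpha=\rho-\bar\partial^*G(\alpha\wedge\alpha). \tag{2.1}
$$

It is holomorphic in $\rho$, and $\alpha(\rho)=\rho+O(|\rho|^2)$. It is smooth on $M$, since $\Delta\alpha+\bar\partial^*(\alpha\wedge\alpha)=0$. The **Kuranishi map** is

$$
\kappa(\rho)=H\big(\alpha(\rho)\wedge\alpha(\rho)\big).
$$

**Theorem 2.2** (Kuranishi's theorem for bundles; [Mi]; [Ko], Chapter VII; [LT], Chapter 4). *Stable holomorphic structures on $V$ have a coarse moduli space, which is a complex space. Let $B$ be stable. For small $\rho$ with $\kappa(\rho)=0$, the operator $\bar\partial+\alpha(\rho)$ defines a stable bundle $B_\rho$. The map $\rho\mapsto[B_\rho]$ identifies the germ of the complex space $\kappa^{-1}(0)$ at $0$ with the germ of the moduli space at $[B]$.*

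We call this map the **Kuranishi chart** at $B$.

## 3. Proof of Theorem 1.1, the Chern class criterion.

Let $\varphi$ be an invariant $2p$-form. By the last formula of (1.1), the number $\int_M\varphi\wedge\omega_L^{N-p}$ does not depend on $L$. Take $\varphi$ representing $c_1(V)$, and compare $L=I$ with $L=-I$. Since $N-1$ is odd, the degree of $V$ is zero.

Let $\Theta$ be the curvature of a connection which is Yang–Mills for $I$. By Lemma 1.1 a), Weil's formula applies to $\Theta$ for every $L$. In terms of the $L^2$ product, it gives

$$
(\Theta,L\Theta)=\int_M\operatorname{tr}(\Theta\wedge\Theta)\wedge\frac{\omega_L^{N-2}}{(N-2)!}.
$$

The class of $\operatorname{tr}(\Theta\wedge\Theta)$ is $4\pi^2(2c_2-c_1^2)$, which is invariant. So the right side does not depend on $L$. Since $I\Theta=\Theta$ and $L$ is an isometry,

$$
\|\Theta-L\Theta\|^2=2(\Theta,I\Theta)-2(\Theta,L\Theta)=0 .
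$$

The last assertion of the theorem now follows from Theorem 2.1. ∎

## 4. A second differential on the Dolbeault complex.

In this section and the next, $B$ is a holomorphic Hermitian bundle on $(M,I)$ such that the induced connection on $End\,B$ is hyperholomorphic. This holds when the connection on $B$ is hyperholomorphic. Write $D=\bar\partial$.

**Proposition 4.1** (compare [V], Section 4). *The algebra $A^*$ has a graded derivation $D'$ of degree one such that $D'^2=0$ and*

$$
D'D^*+D^*D'=0,\qquad D'D'^*+D'^*D'=\Delta . \tag{4.1}
$$

**Proof.** Let $e_m$ be a local real orthonormal frame of $M$. Let $\nabla_m$ be the covariant derivative of $End\,B$-valued forms along $e_m$. For $q\in\mathbb H$, consider the following operator on $A^*$ and its formal adjoint:

$$
D_q=\sum_m (qe_m)^{0,1}_I\wedge\nabla_m,\qquad
D_q^*=-\sum_m (qe_m)\,\lrcorner\,\nabla_m .
$$

Each $D_q$ is a graded derivation, $D_q$ is $\mathbb R$-linear in $q$, and $D_1=D$. Put $D'=D_J$.

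For $|q|=1$, the first formula of (1.1) gives $D_q=q\,\bar\partial_L\,q^{-1}$, where $L=q^{-1}Iq$. The connection on $End\,B$ is integrable for $L$. Hence $D_q^2=0$ for every $q$. Taking $q=1,\ J,\ 1+J$ and passing to adjoints, we obtain $D'^2=0$ and

$$
D^*D^*=0,\qquad D^*D'^*+D'^*D^*=0. \tag{4.2}
$$

Let $R$ be exterior multiplication by $\frac12\bar\Omega$. For a real vector $v$,

$$
v\,\lrcorner\,\tfrac12\bar\Omega=\tfrac12(Jv-iKv)=(Jv)^{0,1}_I .
$$

Since $\bar\Omega$ is parallel, this gives $[R,D_q^*]=D_{Jq}$. In particular,

$$
[R,D^*]=D',\qquad [R,D'^*]=-D .
$$

The commutators of $R$ with the two relations (4.2) are therefore the two relations (4.1). ∎

Thus $\Delta$ is also the Laplacian of $D'$. Consequently $D'$ commutes with $G$, and $D'H=HD'=0$.

## 5. The Kuranishi map is the Yoneda square (Theorem 1.2).

**Theorem 5.1.** *For all small $\rho\in\mathcal H$, we have $\kappa(\rho)=H(\rho\wedge\rho)$.*

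The form $H(\rho\wedge\rho)$ is the harmonic representative of $\frac12\iota(\rho,\rho)$. So Theorem 1.2, in both its reduced and non-reduced forms, follows from Theorems 5.1 and 2.2.

**Proof of Theorem 5.1.** Apply $D'$ to (2.1). It kills $\rho$ and anticommutes with $D^*G$, so

$$
D'\alpha=D^*G\,(D'\alpha\wedge\alpha-\alpha\wedge D'\alpha).
$$

The operator $D^*G$ is bounded on $L^2$. Hence

$$
\|D'\alpha\|_{L^2}\le c\,\sup|\alpha|\,\|D'\alpha\|_{L^2},
$$

with $c$ independent of $\rho$. For small $\rho$ this forces $D'\alpha=0$.

By (2.1), $H\alpha=\rho$. The Hodge decomposition for $D'$ now gives $\alpha=\rho+D'f$, where $f=D'^*G\alpha\in A^0$. By the Leibniz rule,

$$
\alpha\wedge\alpha-\rho\wedge\rho
=D'f\wedge\alpha+\rho\wedge D'f
=D'(f\alpha-\rho f).
$$

Applying $H$ finishes the proof. ∎

## 6. Kuranishi charts and Yang–Mills connections.

This section uses only one Kähler structure $L$. Its content is the standard local form of the Kobayashi–Hitchin correspondence. We give the proof because we need the differentials of the maps involved.

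Let $\mathfrak a$ be the space of $\mathfrak u(V)$-valued 1-forms of class $L^2_k$, and let $g$ be the $L^2$ scalar product on it. The map $a\mapsto a^{0,1}_L$ identifies $\mathfrak a$ with the $L^2_k$ completion of $A^1$. It turns $L$ into multiplication by $i$, and it preserves the metric up to a constant factor.

Fix an irreducible Yang–Mills connection $\nabla$, with holomorphic structure $B=(V,\bar\partial)$. Under the above identification, $\mathcal H$ is a subspace of $\mathfrak a$, and $H$ is the $g$-orthogonal projection $P:\mathfrak a\to\mathcal H$.

**Lemma 6.1.** *There are germs of real analytic maps $s:(\mathcal H,0)\to(\mathfrak a,0)$ and $p:(\mathfrak a,0)\to(\mathcal H,0)$ with the following properties.*

*a) The differential $ds_0$ is the inclusion. If $\kappa(\rho)=0$, then $\nabla+s(\rho)$ is a smooth Yang–Mills connection with holomorphic structure isomorphic to $B_\rho$.*

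*b) The differential $dp_0$ is $P$. If $\nabla+b$ is smooth and integrable, then $\kappa(p(b))=0$, and the holomorphic structure of $\nabla+b$ is isomorphic to $B_{p(b)}$.*

**Proof.** Call an endomorphism $u$ of $V$ normalized if $\int_M\operatorname{tr}u=0$. Since $B$ is stable, its holomorphic endomorphisms are the constant scalars. So $\nabla^*\nabla$ and $\bar\partial^*\bar\partial$ are isomorphisms $L^2_{k+1}\to L^2_{k-1}$ on normalized endomorphisms.

a) Let $u$ be normalized and Hermitian. Let $\Theta(\rho,u)$ be the curvature of the unitary connection with $(0,1)$-part

$$
e^{-u}\circ(\bar\partial+\alpha(\rho))\circ e^{u}.
$$

Write $\Lambda$ for contraction with $\omega$. The endomorphism $i\Lambda\Theta(\rho,u)$ is Hermitian, and it is normalized because $\deg V=0$. It is real analytic in $(\rho,u)$.

By the Kodaira identities, its derivative in $u$ at the origin is $-\nabla^*\nabla$. Its derivative in $\rho$ there is zero, since $\Lambda\partial\rho=i\bar\partial^*\rho=0$. So the equation $\Lambda\Theta(\rho,u)=0$ has a real analytic solution $u(\rho)=O(|\rho|^2)$. Define $\nabla+s(\rho)$ to be the resulting connection. When $\kappa(\rho)=0$ it is integrable, hence Yang–Mills. It is smooth by elliptic regularity for $u$.

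b) For normalized $v$, put

$$
\gamma(b,v)=e^{-v}\circ(\bar\partial+b^{0,1})\circ e^{v}-\bar\partial .
$$

The linear part of $\gamma$ is $b^{0,1}+\bar\partial v$. So the equation $\bar\partial^*\gamma=0$ has an analytic solution $v(b)$ with $v(0)=0$. Put $p(b)=H\gamma(b,v(b))$. Then $dp_0=P$, because $H\bar\partial=0$.

If $\nabla+b$ is integrable, then $\bar\partial\gamma=-\gamma\wedge\gamma$. The Hodge decomposition gives

$$
\gamma=H\gamma+\bar\partial^*G\bar\partial\gamma=p(b)-\bar\partial^*G(\gamma\wedge\gamma).
$$

By uniqueness in (2.1), $\gamma=\alpha(p(b))$. Hence $\kappa(p(b))=-H\bar\partial\gamma=0$. The required isomorphism is $e^{v(b)}$. It is smooth because it intertwines two smooth Dolbeault operators. ∎

## 7. The hyperkähler structure on the deformation space (Theorem 1.3).

Let $V$ be the Hermitian bundle underlying $B$. Let $X$ be the set of gauge classes of irreducible hyperholomorphic connections on $V$. Let $X_L$ be the reduced moduli space of stable holomorphic structures on $V$ over $(M,L)$. By Lemma 1.1 b) and Theorems 1.1 and 2.1, every $X_L$ has $X$ as its set of points.

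Fix a point $x=[\nabla]\in X$. For each $L$, Section 6 supplies a subspace $\mathcal H_L\subset\mathfrak a$ and maps $P_L$, $s_L$, $p_L$. The space $(\mathfrak a,g)$ is the same for all $L$. By Theorem 5.1, applied to $(M,L)$, the domain of the Kuranishi chart of $X_L$ at $x$ is a neighbourhood of $0$ in the Yoneda cone $C_L\subset\mathcal H_L$.

**Proposition 7.1.** *For induced $L$ and $L'$, the identity map $X_L\to X_{L'}$ is a real analytic isomorphism. The cones $C_L$ and $C_{L'}$ are the same subset of $\mathfrak a$. The differential at $0$ of the transition between the two charts is the identity on the span of this cone.*

**Proof.** For small $a\in C_L$, the connection $\nabla+s_L(a)$ is Yang–Mills for $L$. By Theorem 1.1 it is integrable for $L'$. By Lemma 6.1, the identity map is therefore given in the two charts by

$$
t_{L'L}=p_{L'}\circ s_L .
$$

This map is real analytic, and its differential at $0$ is $P_{L'}|_{\mathcal H_L}$. On the cones, its inverse is $t_{LL'}$. As $x$ is arbitrary, the first assertion follows.

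Now let $a\in C_L$. For small $\varepsilon>0$,

$$
\varepsilon^{-1}t_{L'L}(\varepsilon a)\in C_{L'},\qquad
\varepsilon^{-1}\,t_{LL'}\big(t_{L'L}(\varepsilon a)\big)=a .
$$

Letting $\varepsilon\to0$ gives $P_{L'}a\in C_{L'}$ and $P_LP_{L'}a=a$. Thus

$$
\|a\|=\|P_LP_{L'}a\|\le\|P_{L'}a\|\le\|a\| .
$$

An orthogonal projection which preserves the length of a vector fixes that vector. So $a=P_{L'}a\in C_{L'}$. Exchanging $L$ and $L'$ completes the proof. ∎

**Proof of Theorem 1.3.** By Proposition 7.1, the spaces $X_L$ have the same connected components and the same real analytic structure. Let $S=Spl(B)$ be the component of $[B]$. For $x\in S$, let $C\subset\mathfrak a$ be the common cone, and let $T$ be its real linear span.

*Conditions (i)–(iii).* If a real analytic function vanishes on $C$ near $0$, its differential vanishes on each ray of $C$, hence on $T$. Conversely, $T$ is cut out by linear functions vanishing on $C$. So $T$ is the real Zariski tangent space $T_xS$. By Proposition 7.1, this identification is the same for all $L$.

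For each $L$, the cone $C=C_L$ is complex with respect to $L$. Hence $T$ is a quaternionic subspace of $\mathfrak a$. The argument just given, applied to holomorphic functions, shows that $(T,L)$ is the complex Zariski tangent space of $X_L$. The restriction of $g$ to $T$ is Hermitian for every $L$.

Unitary gauge transformations preserve both $g$ and the action of $\mathbb H$ on $\mathfrak a$. So these structures do not depend on the representative $\nabla$ of $x$.

*Condition (iv).* For $a,b\in\mathfrak a$, the second formula of (1.1) gives

$$
\sigma(a,b):=g(Ja,b)+i\,g(Ka,b)=-\int_M\operatorname{tr}(a\wedge b)\wedge *\Omega ,
$$

where $*$ is extended complex linearly. The form $*\Omega$ is closed and has type $(N,N-2)$ for $I$. So only the $(0,1)$-parts of $a$ and $b$ contribute, and the integral is a continuous complex bilinear skew form on $A^1$.

This form is unchanged when both arguments are conjugated by an automorphism of $V$. By Stokes' theorem, it descends to the Dolbeault cohomology of every holomorphic structure on $V$. Thus it defines a form on $Ext^1(B',B')$ for every point $[B']\in S$. Its pull-back to $T_{[B']}S$ by the Kodaira–Spencer map is the form prescribed in (iv). Indeed, in the chart centred at $B'$, that map is the inclusion $T\subset\mathcal H_I$.

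It remains to see that these forms vary holomorphically. At a point $\rho$ of a fixed Kuranishi chart, the Kodaira–Spencer map sends a tangent vector $w$ to the class of $d\alpha_\rho(w)$. So throughout the chart our forms are the restrictions of $\alpha^*\sigma$. This is a closed holomorphic 2-form on a ball in $\mathcal H_I$, being the pull-back of a constant form by a holomorphic map.

The forms from different charts agree at every point of their overlap. Since $S$ is reduced, they glue. Theorem 1.3 is proved. ∎

## 8. Two complements.

The equality of the cones also describes the singularities. The next statement is due to Verbitsky [V3], who likewise shows that the tangent cone is totally geodesic.

**Corollary 8.1.** *The cone $C$ is a finite union of quaternionic linear subspaces. Hence the normalization of $Spl(B)$ is smooth.*

**Proof.** The set $C\subset T$ is complex algebraic for both $I$ and $J$. On the dense open subset where it is non-singular for both, its second fundamental form $h$ is complex bilinear for both. Hence

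$$
IJ\,h(v,w)=h(Iv,Jw)=JI\,h(v,w),
$$

and $h=0$. Each irreducible component of $C$ is therefore a quaternionic affine subspace. Being a cone, it is linear. ∎

**Remark 8.1.** The first two proofs also cover projectively hyperholomorphic bundles. Let $B$ be stable of rank $r$ and of any degree, with $2r\,c_2-(r-1)c_1^2$ invariant. The computation of Section 3 applies to the trace-free part of the curvature of its Hermite–Einstein connection, and shows that $End\,B$ is hyperholomorphic. This is all that Sections 4 and 5 assume. So the conclusion of Theorem 1.2 holds for $B$ ([V], Theorem 11.2). The projective variant of Theorem 1.3 is not treated here.
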